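# One or the Other but Efficiently: Generalized Reachability Games with Target Sets of Size Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a generalized reachability game, Eve must visit each of several target sets of a graph, whatever her opponent Adam does. Fijalkow and Horn showed in 2010 that deciding the winner takes polynomial time for singleton target sets and is PSPACE-complete for target sets of size three. They left the case of size two open. We prove that it is P-complete. The algorithm saturates the target sets under a rule similar to resolution, and it yields winning strategies with polynomial descriptions for both players. It extends to almost-sure and limit-sure winning in concurrent stochastic games. Allowing a single additional target set of arbitrary size makes the problem PSPACE-complete again.

## 1 Introduction

Games played on graphs are a standard model for a system that interacts with an environment it does not control. One player, Eve, stands for the system, the other, Adam, stands for the environment, and a correct controller is a winning strategy for Eve. A specification is usually a list of requirements. Even when each of them is easy to enforce, enforcing all of them together can be hard.

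The simplest instance of this phenomenon is *generalized reachability*: given target sets $T_1,\dots,T_t$, Eve has to visit every one of them, in any order. One target set is handled in linear time. Fijalkow and Horn [7] proved that the general problem is PSPACE-complete, already for target sets of size three, and that it is polynomial for singletons. For target sets of size two, they gave a polynomial algorithm when Eve plays alone and asked for the complexity of the two-player case. To our knowledge, PSPACE has remained the best upper bound for this case.

There are two apparent obstacles. First, Eve may need exponential memory with target sets of size two [7], so one cannot search for a small finite-state strategy. Second, the one-player algorithm encodes in 2-SAT the set of vertices visited by a single play. Against Adam, both this set and the order of the visits change from one play to another. When the graph has cycles, there is not even a fixed order that could serve as a quantifier prefix.

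In this paper, we give a polynomial algorithm for the two-player case. Our argument has some resemblance to the method used by Bruyère, Grandmont, and Raskin [5] for rational verification. They describe a play by its first visits to the target sets, called *markers*, and treat the *portions* between markers separately. They then validate the play by solving zero-sum games at its possible *deviations*. We borrow these terms and consider all the plays of a strategy at once. Given two sets that Eve has to visit, we ask which vertices can be the first marker without offering Adam a winning deviation. These vertices form a new set that she has to visit, so the argument can be repeated.

**Table 1.** Complexity of generalized reachability. Entries without a reference are proved here.

| Target sets | Turn-based games | Concurrent stochastic games (almost-sure, limit-sure) |
|---|---|---|
| size 1 | P-complete [7, 10] | P-complete |
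| size at most 2 | **P-complete** | **P-complete** |
| size at most 2, except one set | **PSPACE-complete** | **PSPACE-hard** |
| size at most 3 | PSPACE-complete [7] | PSPACE-hard [7] |

**Technical Contributions.** Table 1 summarizes the results. Let $\mathsf{Attr}(C)$ be the set of vertices from which Eve can force a visit to $C$. From two sets $C$ and $D$, we derive the set
$$(C\cap \mathsf{Attr}(D))\cup(D\cap \mathsf{Attr}(C)).$$

(1) We prove that this rule characterizes the winning vertices for target sets of any size, and that it only has to be applied when neither set is contained in the attractor of the other. In that situation, each of the two sets loses a vertex. Sets of size at most two therefore produce only sets of size at most two, which gives the polynomial algorithm.

(2) We extract strategies from the derived sets. Eve wins by following a priority list of quadratic length. Adam wins with $O(t^2)$ memory states. His memory requirement for sets of size two was also left open in [7], where the upper bound is exponential.

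(3) We extend the characterization to concurrent stochastic games.

(4) We show that tractability is lost as soon as one target set is unrestricted.

**Related Work.** The closest work is [7]. Its algorithm for singletons checks that the targets are totally preordered by attraction. This is the special case of our rule in which the derived set is empty. Generalized reachability was recently revisited in [2, 3], where it is shown to be fixed-parameter tractable in the number of target sets that are not singletons. That parameter is unbounded in our setting, and our lower bound shows that singletons cannot be replaced by pairs in that result, unless P = PSPACE. For arbitrary target sets, almost-sure generalized reachability is PSPACE-complete already in Markov decision processes [13].

The paper [5] uses weighted versions of generalized reachability as subroutines and does not study the size of the target sets. Checking a play against zero-sum games is also the usual way to characterize the outcomes of Nash equilibria, see e.g. [4].

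Our size argument is modeled on the closure of binary clauses under resolution, due to Krom [12]. Quantified 2-CNF formulas can be evaluated in linear time [1], and resolution extends to quantified formulas [11]. Such formulas correspond to arenas made of a fixed sequence of binary choices. Our rule needs no such sequence and no complementary literals.

**Structure of the Paper.** Section 2 fixes the notation. Section 3 states the problems and the main theorems. Turn-based games are solved in Section 4 and stochastic games in Section 5. Section 6 lists some remaining questions, and Appendix A contains the lower bounds.

## 2 Background

**Arenas and Plays.** An *arena* is a finite directed graph $(V,E)$ in which every vertex has a successor and is owned by either Eve or Adam. A *play* is an infinite path, and a *history* is a nonempty finite path. A play or history *visits* a set $C\subseteq V$ if one of its vertices, possibly the first, belongs to $C$.

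**Strategies and Mealy Machines.** A *strategy* of a player maps each history ending in one of that player's vertices to a successor of this vertex. A play is *consistent* with the strategy if all the moves of that player follow it. Given a strategy $\sigma$ and a history $h=gu$ with last vertex $u$, the *residual strategy* $\sigma_h$ is defined on histories $h'$ starting in $u$ by $\sigma_h(h')=\sigma(gh')$.

A *Mealy machine* has a finite set $M$ of memory states, an initial state, an update function $\delta:M\times V\to M$, and a next-move function $\nu$. When the play arrives in $v$ with memory $m$, the memory becomes $\delta(m,v)$, and the player moves to $\nu(m,v)$ if they own $v$. A strategy is *memoryless* if one memory state suffices.

**Reachability Games.** A strategy of Eve *forces $C$ from $v$* if every consistent play starting in $v$ visits $C$. The *attractor* $\mathsf{Attr}(C)$ is the set of vertices from which some strategy forces $C$. In particular, $\mathsf{Attr}(\emptyset)=\emptyset$. We use two classical facts [9].

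- One can compute in time $O(|E|)$ the set $\mathsf{Attr}(C)$ and a memoryless strategy that forces $C$ from all its vertices.
- A vertex outside $\mathsf{Attr}(C)$ has a successor outside $\mathsf{Attr}(C)$. If Eve owns it, then all its successors are outside $\mathsf{Attr}(C)$.

A *closure operator* is a map $\mathsf{cl}:2^V\to 2^V$ such that, for all $C,D\subseteq V$,
$$C\subseteq \mathsf{cl}(C),\qquad\text{and}\qquad C\subseteq \mathsf{cl}(D)\ \Rightarrow\ \mathsf{cl}(C)\subseteq \mathsf{cl}(D). \tag{1}$$
The map $\mathsf{Attr}$ is a closure operator, since Eve can first force $C$ and then force $D$.

**Concurrent Stochastic Games.** In a *concurrent stochastic arena*, each vertex of a finite set $V$ comes with a finite nonempty set of actions for each player. The players choose their actions simultaneously. The vertex and the two actions determine a rational probability distribution on the next vertex, and these distributions are listed in the input. A strategy now maps each finite sequence of vertices to a distribution on the available actions. Strategies $\sigma$ of Eve and $\tau$ of Adam induce a probability measure $\Pr_v^{\sigma,\tau}$ on the plays starting in $v$. We define
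$$\mathsf{miss}_v(\sigma,C)=\sup_\tau\ \Pr\nolimits_v^{\sigma,\tau}(\text{the play does not visit } C),$$
$$\mathsf{AS}(C)=\{v\mid \exists\sigma\ \ \mathsf{miss}_v(\sigma,C)=0\},\qquad \mathsf{LS}(C)=\{v\mid \inf_\sigma \mathsf{miss}_v(\sigma,C)=0\}.$$
De Alfaro, Henzinger, and Kupferman [6] proved that $\mathsf{AS}(C)$ and $\mathsf{LS}(C)$ are computable in polynomial time from the arena and $C$.

## 3 Studied Problems

A *generalized reachability game* consists of an arena and nonempty target sets $T_1,\dots,T_t\subseteq V$. Eve wins the plays that visit every $T_i$, and Adam wins the others. We write $K=T_1\cup\dots\cup T_t$.

**Problem 1.** Given such a game and a vertex $v_0$, the *Generalized Reachability (GR) problem* asks whether Eve *wins from $v_0$*, that is, whether a single strategy forces all the sets $T_i$ from $v_0$.

**Problem 2.** Given such a game on a concurrent stochastic arena and a vertex $v_0$, let
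$$p(\sigma)=\inf_\tau\ \Pr\nolimits_{v_0}^{\sigma,\tau}(\text{the play visits every } T_i).$$

- The *almost-sure GR problem* asks whether $p(\sigma)=1$ for some $\sigma$.
- The *limit-sure GR problem* asks whether $\sup_\sigma p(\sigma)=1$.

**Example 3.** Consider the arena in which Eve moves from $v_0$ to $a$ or $a'$, both of which lead to $v_1$. The successors of $v_1$ are two sinks $b$ and $b'$. Let $T_1=\{a,b\}$ and $T_2=\{a',b'\}$.

Suppose that Adam owns $v_1$. Then $\mathsf{Attr}(T_1)=\{v_0,a,b\}$ and $\mathsf{Attr}(T_2)=\{v_0,a',b'\}$, so Eve can force either set from $v_0$. However, no vertex of one set lies in the attractor of the other. Whichever target vertex comes first, Adam can then avoid the other set, and Eve loses everywhere.

Suppose now that Eve owns $v_1$. Then $\mathsf{Attr}(T_1)=V\setminus\{b'\}$ and $\mathsf{Attr}(T_2)=V\setminus\{b\}$. If she is to win, the first target vertex can be neither $b$ nor $b'$. She must therefore visit $\{a,a'\}$, which is not a target set. The attractor $\{v_0,a,a'\}$ of this new set is exactly the set of vertices from which she wins.

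**Main Results.** Our first theorem answers the question of Fijalkow and Horn.

**Theorem 4.** *Suppose that all target sets have size at most two.*

*(a) The set of vertices from which Eve wins is computable in time $O(t^2|E|+t^4)$. The GR problem is P-complete.*

*(b) If Eve wins from $v_0$, she has a winning strategy described by a list of at most $2t^2+t+1$ sets of size at most two, each with a memoryless strategy.*

*(c) Otherwise, Adam has a winning strategy with at most $2t^2+t+1$ memory states.*

*The strategies in (b) and (c) are computable in polynomial time.*

**Theorem 5.** *For concurrent stochastic games whose target sets have size at most two, the almost-sure and limit-sure GR problems are P-complete.*

The size restriction cannot be dropped for even one of the sets.

**Theorem 6.** *The GR problem is PSPACE-complete when all target sets but one have size two.*

## 4 Turn-Based Games

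This section proves the upper bounds of Theorem 4. The algorithm has three steps.

1. Compute the attractor of every subset of $K$ of size at most two.
2. Starting from the target sets, derive new sets that Eve has to visit, until nothing changes.
3. Accept if $v_0$ lies in the attractor of every set obtained.

We describe Step 2 first, and then justify Step 3. Sections 4.1 to 4.3 hold for target sets of any size.

### 4.1 Saturation of the Target Sets

We work with an arbitrary closure operator $\mathsf{cl}$, so that the two lemmas below can be reused in Section 5.

**Definition 7.** The *resolvent* of two sets $C,D\subseteq V$ is
$$C\star D=(C\cap \mathsf{cl}(D))\cup(D\cap \mathsf{cl}(C)).$$
The sets $C$ and $D$ are *in conflict* if $C\not\subseteq \mathsf{cl}(D)$ and $D\not\subseteq \mathsf{cl}(C)$. The *saturation* $\mathcal S$ is the smallest family of sets that contains $T_1,\dots,T_t$ and contains $C\star D$ whenever $C,D\in\mathcal S$ are in conflict.

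The empty set may belong to $\mathcal S$. By (1), we have
$$C\star D=(C\cup D)\cap \mathsf{cl}(C)\cap \mathsf{cl}(D). \tag{2}$$
In particular, every member of $\mathcal S$ is a subset of $K$.

**Lemma 8.** *If all target sets have size at most two, then so do all members of $\mathcal S$, and $|\mathcal S|\le 2t^2+t+1$.*

*Proof.* If $C$ and $D$ are in conflict, then $|C\cap\mathsf{cl}(D)|\le |C|-1$ and $|D\cap\mathsf{cl}(C)|\le |D|-1$. Hence $|C\star D|\le |C|+|D|-2$, and the first claim follows by induction. As $|K|\le 2t$, the set $K$ has at most $1+2t+\binom{2t}{2}=2t^2+t+1$ subsets of size at most two. ∎

We sort the members $C$ of $\mathcal S$ by nondecreasing value of $|\mathsf{cl}(C)|$, breaking ties arbitrarily, and call the result the *priority list*. In the next lemma, $X$ should be read as the set of vertices visited so far.

**Lemma 9.** *Let $X\subseteq V$, and suppose that $C$ is the first set in the priority list that is disjoint from $X$. Then $C\subseteq\mathsf{cl}(D)$ for every $D\in\mathcal S$ disjoint from $X$.*

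*Proof.* Assume that $C\not\subseteq\mathsf{cl}(D)$ for such a set $D$. If $D\subseteq\mathsf{cl}(C)$, let $D'=D$. Otherwise $C$ and $D$ are in conflict, and we let $D'=C\star D$. In both cases, using (1) and (2), the set $D'$ belongs to $\mathcal S$, is disjoint from $X$, and is contained in $\mathsf{cl}(C)\cap\mathsf{cl}(D)$. By (1),
$$\mathsf{cl}(D')\subseteq \mathsf{cl}(C)\cap\mathsf{cl}(D)\subsetneq\mathsf{cl}(C).$$
The last inclusion is strict because some vertex of $C$ lies outside $\mathsf{cl}(D)$. So $D'$ precedes $C$ in the priority list, a contradiction. ∎

### 4.2 Markers and Deviations

For the rest of Section 4, we take $\mathsf{cl}=\mathsf{Attr}$. Given two sets $C$ and $D$, the *first marker* of a play is its first vertex in $C\cup D$. Checking the deviations of Adam at this marker gives the following lemma.

**Lemma 10.** *A strategy that forces both $C$ and $D$ from $v_0$ also forces $C\star D$ from $v_0$.*

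*Proof.* Let $\sigma$ be such a strategy and let $\pi$ be a consistent play from $v_0$. Let $h$ be the shortest prefix of $\pi$ that visits $C\cup D$, and let $u$ be its last vertex. By symmetry, we may assume that $u\in C$.

Suppose that $u\notin\mathsf{Attr}(D)$. Then $u\notin D$, so $h$ does not visit $D$. Moreover, $\sigma_h$ does not force $D$ from $u$. Hence $h$ extends to a play that is consistent with $\sigma$ and never visits $D$, which is impossible. Therefore $u\in C\cap\mathsf{Attr}(D)\subseteq C\star D$. ∎

After saturation, Eve can force all the sets together as soon as she can force each of them separately.

**Proposition 11.** *Eve wins from $v_0$ if and only if $v_0\in\mathsf{Attr}(C)$ for all $C\in\mathcal S$.*

*Proof.* A winning strategy forces every target set. By Lemma 10 and induction, it forces every $C\in\mathcal S$, and so $v_0\in\mathsf{Attr}(C)$.

Conversely, suppose that $v_0$ lies in all these attractors. Eve builds the play portion by portion. At the beginning of a portion, let $u$ be the current vertex and let $X$ be the set of vertices visited so far, including $u$. She maintains the invariant
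$$u\in\mathsf{cl}(D)\quad\text{for every } D\in\mathcal S \text{ disjoint from } X, \tag{3}$$
which holds initially.

If no member of $\mathcal S$ is disjoint from $X$, then all target sets have been visited and she continues arbitrarily. Otherwise, let $C$ be the first set in the priority list that is disjoint from $X$. By (3), she can force $C$ from $u$ with a memoryless strategy. She does so, and the portion ends at the first vertex $u'\in C$.

Any set $D\in\mathcal S$ that is still unvisited at that point is disjoint from $X$. Lemma 9 thus gives $u'\in C\subseteq\mathsf{cl}(D)$, and (3) holds again.

Every portion ends in a vertex of $K$ that had not been visited before. Hence there are at most $|K|$ portions, after which all target sets have been visited. ∎

### 4.3 Strategies of Adam

The strategy above remembers which vertices of $K$ have been visited. We now show that Adam only needs to remember one member of $\mathcal S$.

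Generate $\mathcal S$ one set at a time, beginning with the target sets. Every other member $Z$ is first obtained as the resolvent of two earlier sets, which we call its *parents*. We define the *support* of a member by $\mathsf{supp}(T_i)=T_i$ for a target set, and by $\mathsf{supp}(Z)=\mathsf{supp}(C)\cup\mathsf{supp}(D)$ if $Z$ has parents $C$ and $D$. Thus every support is a union of one or more target sets.

**Lemma 12.** *Let $Z\in\mathcal S$ and $v\notin\mathsf{Attr}(Z)$. There exists $Z'\in\mathcal S$ such that $v\notin\mathsf{Attr}(Z')$ and $\mathsf{supp}(Z')\subseteq\mathsf{supp}(Z)\setminus\{v\}$.*

*Proof.* We use induction on the order of generation. If $v\notin\mathsf{supp}(Z)$, take $Z'=Z$.

Otherwise, there is a sequence $Z=Z_0,Z_1,\dots,Z_k$ in which each set is a parent of the previous one and $Z_k$ is a target set containing $v$. Since $v\notin Z_0$, some index $i$ satisfies $v\notin Z_i$ and $v\in Z_{i+1}$. Let $D$ be the other parent of $Z_i$. As $Z_{i+1}\cap\mathsf{Attr}(D)\subseteq Z_i$, we get $v\notin\mathsf{Attr}(D)$. The set $D$ was generated before $Z$ and satisfies $\mathsf{supp}(D)\subseteq\mathsf{supp}(Z)$. We conclude by applying the induction hypothesis to $D$. ∎

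**Proposition 13.** *If Eve does not win from $v_0$, then Adam has a winning strategy from $v_0$ with $|\mathcal S|$ memory states.*

*Proof.* The memory states are the members of $\mathcal S$. The initial state is a set whose attractor does not contain $v_0$, which exists by Proposition 11. For $v\notin\mathsf{Attr}(Z)$, let $\delta(Z,v)$ be a set $Z'$ given by Lemma 12. If Adam owns $v$, let $\nu(Z,v)$ be a successor of $v$ outside $\mathsf{Attr}(Z')$. The other values of $\delta$ and $\nu$ are arbitrary.

We claim that whenever a consistent play arrives in $v$ with memory $Z$, we have $v\notin\mathsf{Attr}(Z)$ and no earlier vertex lies in $\mathsf{supp}(Z)$. This is true initially. Assume that it holds at $v$, and let $Z'=\delta(Z,v)$. By Lemma 12, neither $v$ nor any earlier vertex lies in $\mathsf{supp}(Z')$, and $v\notin\mathsf{Attr}(Z')$. The next vertex is then outside $\mathsf{Attr}(Z')$, whichever player owns $v$. This proves the claim.

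The supports of the successive memory states are nonincreasing, and hence eventually constant. By the claim, the play never visits the final support. This support contains a target set, so Adam wins. ∎

### 4.4 Upper Bounds

*Proof of the upper bounds in Theorem 4.* The set $K$ has $O(t^2)$ subsets of size at most two. We compute their attractors in total time $O(t^2|E|)$ and store them as Boolean arrays. Testing two such sets for conflict and computing their resolvent then take constant time.

We build $\mathcal S$ by comparing each newly found set with all the sets found before it, using a table to discard duplicates. By Lemma 8, only sets of size at most two occur, so there are $O(t^4)$ comparisons. By Proposition 11, Eve wins exactly from $\bigcap_{C\in\mathcal S}\mathsf{Attr}(C)$, and this intersection is computed in time $O(t^2|V|)$. Since $|V|\le|E|$, we obtain the bound in (a).

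For (b), the strategy in the proof of Proposition 11 is described by the priority list and by one attractor strategy for each of its members. For (c), we use Proposition 13 and Lemma 8. The supports can be recorded during saturation, and each value $\delta(Z,v)$ is found by scanning $\mathcal S$. ∎

As an application, consider the variant from [2] in which Eve announces in advance the target sets that she will visit.

**Corollary 14.** *For target sets of size at most two, it is NP-complete to decide, given $k$, whether Eve can select $k$ indices and force all the corresponding target sets from $v_0$ with one strategy.*

*Proof.* For membership, guess the indices and apply Theorem 4. For hardness, we use the standard encoding of MAX-2-SAT, which is NP-hard [8]. Eve chooses one of the two literals of each variable in turn, and each clause is a target set. ∎

## 5 Stochastic Games

We turn to the upper bounds of Theorem 5. We take $\mathsf{cl}=\mathsf{AS}$ for the almost-sure problem and $\mathsf{cl}=\mathsf{LS}$ for the limit-sure problem.

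Both maps are closure operators. The inclusion $C\subseteq\mathsf{cl}(C)$ is clear. Suppose that $C\subseteq\mathsf{cl}(D)$ and $v\in\mathsf{cl}(C)$. Eve can play a strategy that misses $C$ with probability at most $\varepsilon$ and switch, on reaching $C$, to one that misses $D$ with probability at most $\varepsilon$. She then misses $D$ with probability at most $2\varepsilon$. Here $\varepsilon=0$ for $\mathsf{AS}$, and $\varepsilon>0$ is arbitrary for $\mathsf{LS}$.

Lemmas 8 and 9 therefore apply, and we only need a replacement for Lemma 10. Since $V$ is finite, we can fix $\eta>0$ such that $\eta<\inf_\sigma\mathsf{miss}_u(\sigma,D)$ for all $D\subseteq V$ and all $u\notin\mathsf{LS}(D)$. The algorithm does not use this constant.

**Lemma 15.** *Let $\sigma$ be a strategy of Eve, let $C,D\subseteq V$, and write $m(Z)=\mathsf{miss}_{v_0}(\sigma,Z)$.*

*(a) For $\mathsf{cl}=\mathsf{AS}$, if $m(C)=m(D)=0$, then $m(C\star D)=0$.*

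*(b) For $\mathsf{cl}=\mathsf{LS}$, we have $m(C\star D)\le m(C)+\bigl(m(C)+m(D)\bigr)/\eta$.*

*Proof.* Fix a strategy $\tau$ of Adam. For a history $h$, let $\Pr(h)$ be the probability under $\sigma$ and $\tau$ that the play from $v_0$ begins with $h$.

Let $H_D$ be the set of histories from $v_0$ that visit $C\cup D$ at their last position only, and whose last vertex is outside $\mathsf{cl}(D)$. No history in $H_D$ visits $D$, and none is a proper prefix of another. Let $q_D=\sum_{h\in H_D}\Pr(h)$. Define $H_C$ and $q_C$ in the same way, with $\mathsf{cl}(C)$ in place of $\mathsf{cl}(D)$.

By (2), a play that visits $C$ but not $C\star D$ has its first marker outside $\mathsf{cl}(C)$ or outside $\mathsf{cl}(D)$. Hence
$$\Pr\nolimits_{v_0}^{\sigma,\tau}(\text{the play does not visit } C\star D)\le m(C)+q_C+q_D. \tag{4}$$

Let $h\in H_D$. Its last vertex is outside $\mathsf{cl}(D)$. So Adam has a strategy $\tau^h$ from this vertex against which $\sigma_h$ misses $D$ with some probability $r_h>0$. In case (b), we can choose $\tau^h$ so that $r_h\ge\eta$.

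Consider the strategy of Adam that follows $\tau$ until the history is some $h\in H_D$, and then follows $\tau^h$. This change does not affect the probabilities of the histories in $H_D$. Therefore
$$m(D)\ge\sum_{h\in H_D}\Pr(h)\,r_h .$$
This gives $q_D=0$ in case (a) and $q_D\le m(D)/\eta$ in case (b). The symmetric bounds hold for $q_C$. We substitute them in (4) and take the supremum over $\tau$. ∎

*Proof of the upper bounds in Theorem 5.* We show that an instance is positive if and only if $v_0\in\mathsf{cl}(C)$ for all $C\in\mathcal S$.

Suppose that $p(\sigma)=1$. Then $\mathsf{miss}_{v_0}(\sigma,T_i)=0$ for all $i$. By Lemma 15(a) and induction, the same holds for every $C\in\mathcal S$, and so $v_0\in\mathsf{AS}(C)$. Similarly, suppose that $p(\sigma_n)\to1$ for a sequence of strategies $\sigma_n$. Then $\mathsf{miss}_{v_0}(\sigma_n,T_i)\to0$ for all $i$. By Lemma 15(b) and induction, the same holds for every $C\in\mathcal S$, and so $v_0\in\mathsf{LS}(C)$.

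For the converse, let $\varepsilon=0$ in the almost-sure case, and let $\varepsilon>0$ be arbitrary in the limit-sure case. Eve plays by portions as in Proposition 11. In a portion that starts in $u$ and aims at $C$, invariant (3) gives $u\in\mathsf{cl}(C)$. She can thus use a strategy $\sigma'$ with $\mathsf{miss}_u(\sigma',C)\le\varepsilon$. If the portion ends, Lemma 9 restores (3) as before.

At most $|K|$ portions are started along any play. Conditionally on the history at which it starts, each portion fails to end with probability at most $\varepsilon$, whatever Adam does. The resulting strategy $\sigma$ therefore satisfies $p(\sigma)\ge1-|K|\varepsilon$, which proves the characterization.

Finally, suppose that the target sets have size at most two. By Lemma 8, we only need $\mathsf{cl}(C)$ for $O(t^2)$ sets $C$, and each of these is computable in polynomial time [6]. The saturation is then computed as in Section 4.4. ∎

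## 6 Conclusion

Generalized reachability games with target sets of size two are solvable in polynomial time, also in the almost-sure and limit-sure senses on concurrent stochastic arenas. Together with [7], this settles the complexity of the turn-based problem for every fixed bound on the size of the target sets.

Several questions remain. (1) The exceptional set in Theorem 6 has unbounded size. We do not know the complexity when a fixed number of sets of size three is added to the pairs. (2) We do not know whether the quadratic bound on the memory of Adam is tight. (3) Our algorithm computes one attractor for each pair of target vertices, and it may be possible to use far fewer.

## References

[1] B. Aspvall, M. F. Plass, and R. E. Tarjan. A linear-time algorithm for testing the truth of certain quantified Boolean formulas. *Information Processing Letters*, 8(3), 1979.

[2] S. Bose, D. Hausmann, S. Paul, S. Schewe, and T. Zhanabekova. Generalised reachability games revisited. In *GandALF*, 2025.

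[3] S. Bose, N. Fijalkow, D. Hausmann, F. Horn, S. Paul, S. Schewe, and T. Zhanabekova. Generalised reachability games. arXiv:2607.14199, 2026.

[4] T. Brihaye, V. Bruyère, A. Goeminne, and N. Thomasset. On relevant equilibria in reachability games. *Journal of Computer and System Sciences*, 119, 2021.

[5] V. Bruyère, C. Grandmont, and J.-F. Raskin. As soon as possible but rationally. In *CONCUR*, 2024. arXiv:2403.00399.

[6] L. de Alfaro, T. A. Henzinger, and O. Kupferman. Concurrent reachability games. *Theoretical Computer Science*, 386(3), 2007.

[7] N. Fijalkow and F. Horn. The surprizing complexity of generalized reachability games. arXiv:1010.2420, 2010. Journal version: Les jeux d'accessibilité généralisée, *Technique et Science Informatiques*, 32(9–10), 2013.

[8] M. R. Garey, D. S. Johnson, and L. Stockmeyer. Some simplified NP-complete graph problems. *Theoretical Computer Science*, 1(3), 1976.

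[9] E. Grädel, W. Thomas, and T. Wilke, editors. *Automata, Logics, and Infinite Games*. LNCS 2500, Springer, 2002.

[10] N. Immerman. Number of quantifiers is better than number of tape cells. *Journal of Computer and System Sciences*, 22(3), 1981.

[11] H. Kleine Büning, M. Karpinski, and A. Flögel. Resolution for quantified Boolean formulas. *Information and Computation*, 117(1), 1995.

[12] M. R. Krom. The decision problem for a class of first-order formulas in which all disjunctions are binary. *Zeitschrift für mathematische Logik und Grundlagen der Mathematik*, 13, 1967.

[13] M. Randour, J.-F. Raskin, and O. Sankur. Percentile queries in multi-dimensional Markov decision processes. *Formal Methods in System Design*, 50(2–3), 2017.

## A Lower Bounds

Deciding whether Eve can force a visit to one given vertex is the alternating graph reachability problem, which is P-complete [10]. This gives the lower bound in Theorem 4(a).

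A turn-based arena is a special case of a concurrent stochastic arena. By Proposition 13, one of the two players has a strategy that wins every play consistent with it. Hence the GR, almost-sure GR, and limit-sure GR problems coincide on such arenas. This gives the lower bound in Theorem 5, and it transfers the PSPACE lower bounds to the last column of Table 1.

*Proof of Theorem 6.* The GR problem is in PSPACE for arbitrary target sets [7]. For hardness, we adapt the reduction of [7] from the PSPACE-complete problem of evaluating a quantified formula
$$\psi=Q_1x_1\dots Q_nx_n\ \bigwedge_{j=1}^m(\ell_{j,1}\vee\ell_{j,2}\vee\ell_{j,3}).$$

The arena is a sequence of choices followed by a sink. In each choice, one player selects one of several vertices, all of which lead to the next choice. The play starts at the first choice.

1. For $i=1,\dots,n$, one of the vertices $x_i$ and $\neg x_i$ is selected, by Eve if $Q_i=\exists$ and by Adam otherwise.
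2. Adam selects one of the vertices $c_1,\dots,c_m$.
3. For each $(j,k)\in\{1,\dots,m\}\times\{1,2,3\}$ in turn, Eve selects one of two vertices $p_{j,k}$ and $s_{j,k}$.

The target sets are the pairs $\{s_{j,k},c_j\}$ and $\{s_{j,k},\ell_{j,k}\}$ for all $(j,k)$, together with the set $P$ of all the vertices $p_{j,k}$.

Consider a history that has gone through the first two stages. It defines a valuation and a selected clause. To visit $P$, Eve must select some $p_{j,k}$ and thus miss $s_{j,k}$. She can then win only if $c_j$ and $\ell_{j,k}$ have both been visited, which means that the valuation satisfies the selected clause. Conversely, suppose that Adam selected $c_j$ and that $\ell_{j,k}$ is true. Then Eve wins by selecting $p_{j,k}$, and $s_{j',k'}$ for all $(j',k')\ne(j,k)$.

Hence Eve wins if and only if she can ensure, in the first stage, a valuation that satisfies every clause. This holds exactly when $\psi$ is true. ∎
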